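\documentclass[a4paper,12pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{^\mathsf{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Regression depth characterizes regular probability distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that regression depth does not characterize all probability distributions, but that it characterizes those satisfying a mild anti-concentration condition. With more than one regressor, the distribution of the regressors is taken as given, unless the conditional median is affine.
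\end{abstract}

\maketitle

Let $d\geq 2$, let $(X,Y)\in\R^{d-1}\times\R$ be a random vector with distribution $P$, and write $\tilde X=(1,X\tr)\tr$. The regression depth of a fit $\theta\in\R^d$ with respect to $P$ is
\[
D(\theta;P)=\inf_{u\in\R^d\setminus\{0\}}P\left((Y-\theta\tr\tilde X)\,u\tr\tilde X\geq0\right).
\]
It was introduced by \citet{RH1999a}, and its maximizer is a well-studied robust estimator of regression. For its theory we refer to \citet{BH1999}, \citet{VR2000}, \citet{Mizera2002}, \citet{Gao2020}, and \citet{Zuo2021}.

The characterization problem for regression depth asks whether the function $D(\cdot\,;P)$ determines $P$. If it does, the depths of all fits describe the whole dependence of $Y$ on $X$, and not just a central fit. \citet{SR1999} proved that an empirical distribution can be recovered from its regression depth. As far as we know, the problem has remained open beyond that case, even for smooth densities in the plane.

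Here we show that the answer is negative in general, and positive for a large class of distributions. Put $Z=(1,X\tr,Y)\tr\in\R^{d+1}$, and let $|\cdot|$ be the Euclidean norm. We call $P$ \emph{diffuse} if it gives no mass to any hyperplane of $\R^d$, and \emph{regular} if
\[
\omega(t)=\sup_{|w|=1}P\left(|w\tr Z|\leq t\,|Z|\right)=o(\sqrt t\,)\quad\mbox{as }t\downarrow0.
\]
Regular distributions are diffuse. No smoothness or symmetry is involved: for instance, every distribution with a bounded density and a finite moment of order $d+1$ is regular. We check this after the proof.\begin{theorem*}
Let $d\geq2$, and let $P$ and $Q$ be probability distributions in $\R^d$ with $D(\theta;P)=D(\theta;Q)$ for all $\theta\in\R^d$. Then $P=Q$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d=2$, and both $P$ and $Q$ are regular;
\item[(ii)] $P$ is regular, and $X$ has the same distribution under $P$ and $Q$;
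\item[(iii)] $P$ is diffuse, and $D(\theta^*;P)=1/2$ for some $\theta^*\in\R^d$.
\end{enumerate}
On the other hand, for every $d\geq2$ there are two different distributions in $\R^d$, without atoms and with full support, that have the same regression depth.
\end{theorem*}

In (ii) and (iii) no regularity is required of $Q$. Case (iii) covers all diffuse distributions under which the conditional median of $Y$ is affine in $X$.

The proof starts from the description of regression depth as a distance to infinity in an arrangement of hyperplanes, due to \citet{RH1999b} and \citet{ABET2000}. We turn the equality of depths into a maximum principle for a logarithmic potential on the sphere. This potential is the one that defines embeddings of normed spaces in $L_0$ \citep{KKYY2007}. The comparison with $\Re\sqrt t$ in Step~3 is the classical barrier argument for a slit disc. All facts about subharmonic functions that we use are standard; see \citet{Ransford1995}.

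\begin{proof}
Let $S$ be the unit sphere of $\R^{d+1}$, $z=Z/|Z|$, and $e=(0,\dots,0,1)\tr$. We identify $U=e^\perp$ with $\R^d$ and write $w_\theta=(\theta\tr,-1)\tr$. For a distribution $\mu$ of $(X,Y)$ and non-zero $v,w\in\R^{d+1}$ put
\[
c_\mu(v,w)=\mu\left(\ip vz\ip wz\leq0\right).
\]
This is the probability that the hyperplane $z^\perp$ meets the segment from $v$ to $w$. It does not change if $v$ or $w$ is multiplied by a positive number, and it satisfies the triangle inequality. Since $D(\theta;\mu)=\inf_{u\in U\setminus\{0\}}c_\mu(w_\theta,u)$, we have
\begin{equation}\label{lip}
D(\theta;\mu)\leq c_\mu(w_\theta,w_{\theta'})+D(\theta';\mu)\quad\mbox{for all }\theta,\theta'\in\R^d.
\end{equation}
In Steps~1--6, $D$ denotes the common depth of $P$ and $Q$.

\step{Step 1: optimal directions.}
Let $P$ be diffuse. Then $c_P$ is continuous, so for each $\theta$ there is $u\in U\cap S$ with $D(\theta)=c_P(w_\theta,u)$. We call such $u$ \emph{optimal} at $\theta$. Because $P$ is diffuse,
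\begin{equation}\label{add}
c_P(w_{\theta+su},u)=c_P(w_{\theta+su},w_{\theta+tu})+c_P(w_{\theta+tu},u)\quad\mbox{for }0\leq s<t.
\end{equation}
Taking $s=0$ and using \eqref{lip}, we get
\[
D(\theta)=c_P(w_\theta,w_{\theta+tu})+c_P(w_{\theta+tu},u)\geq c_P(w_\theta,w_{\theta+tu})+D(\theta+tu)\geq D(\theta).
\]
Hence $u$ is optimal at $\theta+tu$ for all $t\geq0$. Now \eqref{add}, together with \eqref{lip} applied to $Q$, gives
\begin{equation}\label{dom}
c_P(w_{\theta+su},w_{\theta+tu})=D(\theta+su)-D(\theta+tu)\leq c_Q(w_{\theta+su},w_{\theta+tu})
\end{equation}
for $0\leq s<t$. The shorter arc of a great circle from $w_\theta/|w_\theta|$ to $u$ will be called an \emph{optimal arc}. By \eqref{dom}, $c_P(v,v')\leq c_Q(v,v')$ for any two distinct interior points $v,v'$ of an optimal arc.

\step{Step 2: potentials.}
In Steps~2--5 we assume that $P$ is regular. Define
\[
\Lambda_\mu(w)=\int\log|\ip wz|\dd\mu\in[-\infty,0]\quad\mbox{for }w\in S.
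\]
Replacing $|\ip wz|$ by $\max\{|\ip wz|,\eta\}$ gives continuous functions that decrease to $\Lambda_\mu$ as $\eta\downarrow0$. For $\mu=P$ the error is at most $\int_0^\eta\omega(s)\dd s/s$, uniformly in $w$. Thus $\Lambda_Q$ is upper semicontinuous, and $\Lambda_P$ is finite and continuous. By Fubini's theorem $\Lambda_Q$ is integrable on $S$. The function
\[
V=\Lambda_Q-\Lambda_P
\]
is therefore even and upper semicontinuous, and it attains a finite maximum $m$. The set $M=\{w\in S\colon V(w)=m\}$ is closed. Our aim is to show that $M=S$.

Fix orthonormal $a,b\in\R^{d+1}$, and let $\mu$ satisfy $\Lambda_\mu(a)>-\infty$. Let $\mu^*$ be the image, under $z\mapsto-\ip az/\ip bz$, of the restriction of $\mu$ to $\{\ip bz\neq0\}$. Since $\ip az\neq0$ almost surely,
\begin{equation}\label{cross}
c_\mu(a+sb,a+s'b)=\mu^*([s,s'])\quad\mbox{for }s<s'.
\end{equation}
For $t\in\C$ put
\[
p_\mu(t)=\int\log\left|\ip az+t\ip bz\right|\dd\mu=\Lambda_\mu(a)+\int_\R\log\left|1-\frac ts\right|\dd\mu^*(s).
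\]
This function is subharmonic, with $\Delta p_\mu=2\pi\mu^*$ and $p_\mu(\bar t)=p_\mu(t)$. Jensen's formula reads
\begin{equation}\label{jensen}
\frac1{2\pi}\int_{-\pi}^\pi p_\mu(re^{i\varphi})\dd\varphi=p_\mu(0)+\int_0^r\mu^*([-s,s])\frac{\dd s}s.
\end{equation}
For real $\alpha,\beta$, not both zero, the function $\log|\alpha+\beta t|$ is, in the upper half-plane, the Poisson integral of its values on $\R$. The same is true of $\log|t+i|$ and, by Fubini's theorem, of $p_\mu$. If $V(a)$ is finite, then
\begin{equation}\label{real}
p_Q(t)-p_P(t)=V\left(\frac{a+tb}{\sqrt{1+t^2}}\right)\quad\mbox{for }t\in\R.
\end{equation}

The regularity of $P$ has two further consequences. First, $P^*([-s,s])\leq\omega(s)$, because $|\ip bz|\leq1$. Hence
\begin{equation}\label{small}
\int_0^rP^*([-s,s])\frac{\dd s}s=o(\sqrt r\,)\quad\mbox{as }r\downarrow0.
\end{equation}
Second, $p_P$ is continuous on $\C$. This follows from the truncation used above, since $|\ip az+t\ip bz|\geq|\ip{a+(\Re t)b}z|$.

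\step{Step 3: a maximum principle.}
For $\varepsilon>0$ let $V_\varepsilon(w)=V(w)+\varepsilon\log|\ip we|$, and let $V_0=V$. We claim the following.

\smallskip
\emph{Let $\varepsilon\geq0$. Suppose that $V_\varepsilon$ attains its maximum over $S$ at a point $a$ that is one of the two endpoints of an optimal arc. Then the mean of $V_\varepsilon$ over the great circle containing that arc is at least $V_\varepsilon(a)-10\varepsilon$.}
\smallskip

Let $b$ be the unit tangent vector at $a$ that points into the arc. The value $V_\varepsilon(a)$ is finite, so Step~2 applies to both $P$ and $Q$. Put $p_e(t)=\log|\ip ae+t\ip be|$ and
\[
F(t)=V_\varepsilon(a)+p_P(t)-p_Q(t)-\varepsilon p_e(t)+\varepsilon\log|t+i|,
\]
where the last two terms are omitted if $\varepsilon=0$. The function $F$ is lower semicontinuous on $\C\setminus\{-i\}$. By \eqref{real},
\[
F(t)=V_\varepsilon(a)-V_\varepsilon\left(\frac{a+tb}{\sqrt{1+t^2}}\right)\geq0\quad\mbox{for }t\in\R,
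\]
and $F(0)=0$. In the upper half-plane $F$ is the Poisson integral of these values. In particular,
\[
\gamma=F(i)=\frac1\pi\int_\R\frac{F(s)}{1+s^2}\dd s
\]
equals $V_\varepsilon(a)$ minus the mean of $V_\varepsilon$ over the great circle. Suppose, for a contradiction, that $\gamma>10\varepsilon$.

Since $|s-t|^2\leq(1+s^2)(1+|t|^2)$, for $\Im t>0$ we have
\[
F(t)=\frac1\pi\int_\R\frac{\Im t}{|s-t|^2}F(s)\dd s\geq\frac{\gamma\Im t}{1+|t|^2}.
\]
For $\Im t<0$ and $|t|\leq1/2$ we have $|t+i|\geq1/2$, and so
\[
F(\bar t)-F(t)=\frac\varepsilon2\log\left(1+\frac{4|\Im t|}{|t+i|^2}\right)\leq8\varepsilon|\Im t|.
\]
Together these bounds give
\begin{equation}\label{hopf}
F(t)\geq\left(\tfrac45\gamma-8\varepsilon\right)|\Im t|\quad\mbox{for }|t|\leq1/2,
\end{equation}
and the constant on the right is positive.

Choose $r_0\leq1/2$ so small that $(a+sb)/\sqrt{1+s^2}$ is an interior point of the arc for $0<s<r_0$. By Step~1 and \eqref{cross}, $Q^*(I)\geq P^*(I)$ for every compact interval $I\subset(0,r_0)$. Hence $Q^*\geq P^*$ as measures on $(0,r_0)$. The slit disc
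\[
G=\{t\in\C\colon|t|<r_0\}\setminus(-r_0,0]
\]
meets the real axis only in $(0,r_0)$. Therefore $p_Q-p_P$ is subharmonic in $G$, and $F$ is superharmonic in $G$. By \eqref{hopf} and the minimum principle, $F>0$ throughout $G$.

Fix $r_1\in(0,r_0)$, and let $h(t)=\Re\sqrt t$. This function is continuous on $\C$, harmonic off the half-line $(-\infty,0]$, and zero on it. There is $\kappa>0$ such that $F\geq\kappa h$ on the circle $|t|=r_1$. On the left half of the circle this follows from \eqref{hopf}, because $h(t)\leq|\Im t|/\sqrt{r_1}$ there. On the right half it holds because $F$ is positive and lower semicontinuous. On the slit we have $F\geq0=h$. The minimum principle now gives $F\geq\kappa h$ for $|t|\leq r_1$, so that
\[
\frac1{2\pi}\int_{-\pi}^\pi F(re^{i\varphi})\dd\varphi\geq\frac{2\kappa}\pi\sqrt r\quad\mbox{for }0<r\leq r_1.
\]
On the other hand, $p_Q+\varepsilon p_e$ is subharmonic, $\log|t+i|$ is harmonic in the unit disc, and $F(0)=0$. By \eqref{jensen} and \eqref{small}, the same mean is at most $o(\sqrt r\,)$. This contradiction proves the claim.

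Since $V\leq m$ and $M$ is closed, the case $\varepsilon=0$ gives
\begin{equation}\label{spread}
\mbox{if an endpoint of an optimal arc lies in $M$, then so does the whole arc.}
\end{equation}

\step{Step 4: the set $M$ contains a great circle.}
Let $m'$ be the supremum of $V$ over $S\setminus U$. We first check that $m'=m$. This is clear unless $M\subset U$, so take $a\in M\cap U$ and $b=e$. By \eqref{real}, $p_Q-p_P\leq m'$ on $\R\setminus\{0\}$. By the Poisson representation and symmetry, the same bound holds on $\C\setminus\R$. By \eqref{jensen} and \eqref{small}, the mean of $p_Q-p_P$ over the circle $|t|=r$ is at least $m-o(\sqrt r\,)$. Thus $m'=m$.

For $\varepsilon>0$ the function $V_\varepsilon$ is even, upper semicontinuous, and equal to $-\infty$ on $U\cap S$. It therefore attains its maximum $m_\varepsilon$ at a point of the form $w_\theta/|w_\theta|$, and every such point is an endpoint of an optimal arc. Since $m'=m$, we have $m_\varepsilon\to m$ as $\varepsilon\downarrow0$. As $V\geq V_\varepsilon$, Step~3 provides orthonormal $a_\varepsilon,b_\varepsilon$ with
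\[
\frac1{2\pi}\int_{-\pi}^\pi V(a_\varepsilon\cos\varphi+b_\varepsilon\sin\varphi)\dd\varphi\geq m_\varepsilon-10\varepsilon.
\]
Along a sequence $\varepsilon\downarrow0$ the pairs $(a_\varepsilon,b_\varepsilon)$ converge to an orthonormal pair $(a,b)$. By upper semicontinuity and Fatou's lemma, the mean of $V$ over the great circle through $a$ and $b$ is at least $m$. So this circle lies in $M$.

\step{Step 5: cases \textup{(i)} and \textup{(ii)}.}
In case (i), Step~4 applies also with $P$ and $Q$ exchanged. Thus $V$ equals its maximum on one great circle and its minimum on another. Any two great circles of the sphere in $\R^3$ meet, so $V$ is constant.

In case (ii), for $u\in U\cap S$ write
\[
\Lambda_\mu(u)=\int\log\frac{|u\tr\tilde X|}{|\tilde X|}\dd\mu+\int\log\frac{|\tilde X|}{|Z|}\dd\mu.
\]
Both terms are non-positive, so both are finite for $\mu=P$. The first is the same for $P$ and $Q$, and the second does not depend on $u$. Hence $V$ is constant on $U\cap S$. The great circle from Step~4 meets the hyperplane $U$, and therefore $U\cap S\subset M$. Every optimal arc has an endpoint in $U\cap S$. By \eqref{spread}, $w_\theta/|w_\theta|\in M$ for all $\theta\in\R^d$. As $V$ is even, it is again constant.

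It remains to see that $P=Q$ if $V$ is constant. Take $a=(1,0,\dots,0)\tr$ and $b=(0,v\tr)\tr$, where $v\in\R^d$ is a unit vector. By \eqref{real} and the Poisson representation, $p_Q-p_P$ is constant on $\C\setminus\R$. Taking Laplacians gives $P^*=Q^*$. Here $\mu^*$ is the distribution of $-1/\ip bZ$ on the event $\ip bZ\neq0$. Thus the linear combination $\ip bZ$ of the coordinates of $(X,Y)$ has the same distribution under $P$ and $Q$. Since $v$ is arbitrary, $P=Q$ by the Cram\'er--Wold theorem.

\step{Step 6: case \textup{(iii)}.}
As $P$ is diffuse, $c_P(w_{\theta^*},u)+c_P(w_{\theta^*},-u)=1$ for all $u\in U\cap S$. Both terms are at least $1/2$, so every direction is optimal at $\theta^*$. Let $R=Y-(\theta^*)\tr\tilde X$. Since $\tilde X\neq0$, for almost every $u$ we have $Q(u\tr\tilde X=0)=0$. Fix such a $u$ and put $T=R/u\tr\tilde X$. Inequality \eqref{dom}, applied to $u$ and to $-u$, says that $Q(T\in I)\geq P(T\in I)$ for every compact interval $I\subset\R\setminus\{0\}$. Since $P(T\neq0)=1$, the distributions of $T$ under $P$ and $Q$ coincide. In particular, $Q(R=0)=0$.

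Consequently $u\tr\tilde X/R$ has the same distribution under $P$ and $Q$ for almost every $u$. By the continuity of characteristic functions, so does the vector $\tilde X/R$. Its first coordinate is $1/R$, so this vector determines $(X,Y)$. Thus $P=Q$.

\step{Step 7: the counterexample.}
Let $\mu$ be the standard normal distribution in $\R^d$. Let $\nu$ be any distribution of $(X,Y)$ under which $X$ has a density and $Y=0$. We show that the depth with respect to $P_\nu=(\mu+\nu)/2$ does not depend on $\nu$.

We have $c_\mu(w_0,u)=1/2$ and $c_\nu(w_0,u)=1$ for all $u\in U\cap S$. Hence $D(0;P_\nu)=3/4$, and every direction is optimal for $\mu$ at the origin. Let $\theta\neq0$ and $u=\theta/|\theta|$. By Step~1, $u$ is optimal for $\mu$ at $\theta$. Moreover, $c_\nu(w_\theta,u)=0$, because
\[
\ip{w_\theta}Z\ip uZ=\frac{(\theta\tr\tilde X)^2}{|\theta|}>0\quad\mbox{$\nu$-almost surely.}
\]
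Therefore $D(\theta;P_\nu)=D(\theta;\mu)/2$. Different choices of $\nu$ give different distributions $P_\nu$, all without atoms and with full support.
\end{proof}

Regularity is easy to verify. Let $w=(w_1,v\tr)\tr$ be a unit vector with $v\in\R^d$, and let $K\geq1$ and $t\leq1/(4K)$. On the ball $|(X,Y)|\leq K$, the inequality $|w\tr Z|\leq t|Z|$ implies $|w\tr Z|\leq2tK\leq1/2$. This is impossible if $|v|<1/(4K)$. Otherwise it confines $(X,Y)$ to a slab of width at most $16tK^2$. So if $P$ has a bounded density, then
\[
\omega(t)\leq C\,tK^{d+1}+P\left(|(X,Y)|>K\right)
\]
for a constant $C$. Choosing $K^{d+1}=\eta/\sqrt t$ with $\eta>0$ arbitrarily small, we see that a finite moment of order $d+1$ makes $P$ regular. In particular, all distributions with log-concave densities are regular. By the Cauchy--Schwarz inequality, so are all distributions with bounded support and a square-integrable density.

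Our counterexample hides mass in the deepest hyperplane, and part (iii) shows that nothing else can go wrong when the conditional median is affine. Two questions are not settled by the theorem. We do not know whether regularity can be weakened to diffuseness in (i) and (ii). We also do not know whether (i) holds for $d\geq3$, where two great circles need not meet. By (ii), this would follow if the regression depth of a regular distribution determined the distribution of the regressors.

\end{document}
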